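# Distances between several points in random maps. Applications to Brownian surfaces of every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $k$ points in a bipartite quadrangulation of genus $g$, and require their mutual distances to exceed the distances between the leaves of a prescribed tree.

In the enumerative part of the paper, we obtain the generating function of these configurations for every $g$, every $k$ and every tree. It is a polynomial in the edge lengths $s_e$ of the tree, with coefficients rational in $Z$ and the $Z^{s_e}$, where $Z$ is the algebraic series that governs labelled plane trees.

In the probabilistic part, we express the probability of the same event on the Brownian surface of genus $g$ as a single contour integral of an elementary function. Every metric on three points comes from a tree, so this gives the three-point function in every genus. It was previously known for the sphere only. We also determine, for any number of points, the joint law of the edge lengths of their minimal spanning tree.

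## 1. Introduction

This paper deals with the mutual distances between $k$ points of a random map on an orientable surface of genus $g$. The maps are bipartite quadrangulations, and their distances are compared with those of a tree.

Let $\mathcal T$ be a rooted tree with leaves $1,\dots,k$, where $k\ge2$ and every inner node has at least two children. Each edge $e$ has a length $s_e>0$. Let $h_i$ be the depth of leaf $i$, and $h_{ij}$ the depth of the last common ancestor of $i$ and $j$. These two leaves lie at distance $D_{ij}=h_i+h_j-2h_{ij}$. Given points $v_1,\dots,v_k$ in a map, we consider the event
$$
d(v_i,v_j)>D_{ij}\qquad\text{for all } i<j. \tag{1}
$$
When $\mathcal T$ is a star, (1) says that $k$ balls of given radii are disjoint. We answer three questions.

1. *How many quadrangulations of genus $g$ satisfy (1)?* Theorem 1 gives their generating function. The formula involves $2k$ variables that evolve independently down the tree. They interact only through a cross-ratio, which is inserted when two branches separate.
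2. *Is this series as simple as those counting labelled plane trees?* It has the same nature in every genus. It is algebraic, and depends on each length $s_e$ only through $s_e$ and $Z^{s_e}$ (Theorem 2).
3. *What is the probability of (1) on the Brownian surface of genus $g$?* Theorem 9 gives it as a contour integral. We deduce the joint law of the distances between three points (Proposition 7), and the law of the edge lengths of the minimal spanning tree of $k$ points (Proposition 8).

### 1.1. Labelled trees and distances in maps

Distances from one vertex of a planar quadrangulation are encoded by a labelled tree. Through this encoding, Chassaing and Schaeffer [11] related them to the integrated superBrownian excursion. Bouttier, Di Francesco and Guitter [6, 7] found a product formula for trees with bounded labels. It gives the law of the distance between two points, which had been predicted in [1]. Bousquet-Mélou [5] refined this formula, derived several limit laws from it, and asked why the resulting series are algebraic.

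Miermont's bijection [20] allows several sources. Bouttier and Guitter [8] used it to compute the three-point function of the sphere, and we follow them in starting from disjoint balls. In positive genus, the only explicit law of mutual distances that we know of in the literature is Guitter's, for two points on the torus [13]. In any genus one can write sums of multiple integrals indexed by cubic maps, using the scheme decomposition of [10, 20]; see [21] for a recent instance. Our formulas avoid these sums and integrals. The case of interest here is $k\ge3$, where the tree can branch.

We build labelled maps one level of labels at a time. Regarding distance as a time goes back to the physics literature [14, 15], and the cubic oscillator that underlies Section 4 appears in [19]. The use of Giambelli's formula and Cauchy determinants is borrowed from the study of ratios of characteristic polynomials [4, 12].

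### 1.2. Overview of the paper

Section 2 establishes the enumerative formula, and Section 3 describes its form. Section 4 is devoted to the limit law, and Section 5 lists what remains open.

We end this introduction with a construction used throughout. We write $\partial=\partial_\zeta$, $\xi=e^{-\zeta}$ and $\tilde\xi=e^{-\tilde\zeta}$. Suppose we are given a function $x(\zeta)$, a kernel $K(\zeta,\tilde\zeta)$ and, for each length $s$, two operators $\mathcal B_s^\pm$ acting on functions of one variable. Attach two variables $\zeta_i,\tilde\zeta_i$ to leaf $i$, and set
$$
x_i=x(\zeta_i),\qquad y_i=x(\tilde\zeta_i),\qquad
\chi_{ij}=\frac{(x_i-y_j)(y_i-x_j)}{(x_i-x_j)(y_i-y_j)} .
$$
For a non-empty set $A$ of leaves, start from $\det\big(K(\zeta_i,\tilde\zeta_j)\big)_{i,j\in A}$ and go down the tree from its root.

* At an inner node, multiply by $\chi_{ij}$ for all pairs $i<j$ of $A$ whose last common ancestor is this node.
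* Along an edge $e$, apply $\mathcal B^+_{s_e}$ in $\zeta_i$ and $\mathcal B^-_{s_e}$ in $\tilde\zeta_i$, for all $i\in A$ lying below $e$.

Call the result $G_A$, and form the cumulant
$$
G=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}G_A, \tag{2}
$$
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. In our two applications, $G$ will be a formal series whose coefficients are analytic at the origin. We call $\langle\mathcal T\rangle=G(0,\dots,0)$ the *descent* of $\mathcal T$.

We also denote by $H$ the cumulant obtained when the operators of the $k$ leaf edges are omitted. Applying these operators to $H$ gives $G$.

Given $x(\zeta)$, we identify a function $f$ of $x$ with the function
$$
\zeta\mapsto\sqrt{x'(\zeta)}\,f(x(\zeta)). \tag{3}
$$
Finally, a function is *regular for* $|\xi|<r$ if, in each variable, it is $\sqrt\xi$ times a function holomorphic in this disc.

## 2. Enumerative results

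In this section and the next, the lengths $s_e$ are integers. Consider bipartite quadrangulations of genus $g$ with $k$ distinguished oriented edges, whose origins $v_i$ satisfy (1) and $d(v_i,v_j)\equiv D_{ij}\pmod 2$. Let $Q_g(\mathcal T)$ be their generating function, where $t$ counts faces.

### 2.1. The generating functions

Let
$$
t=\frac{Z(1+Z+Z^2)}{(1+4Z+Z^2)^2},\qquad T=\frac{1+4Z+Z^2}{1+Z+Z^2},\qquad Z=e^{-\epsilon}.
$$
As $Z$ goes from $0$ to $1$, $t$ goes from $0$ to $1/12$. The product formula of [6] (see [5, Section 6.1]) says that
$$
x(\zeta)=T\,\frac{(1-\xi)(1-Z^3\xi)}{(1-Z\xi)(1-Z^2\xi)}
$$
satisfies
$$
x(\zeta)=1+t\,x(\zeta)\big(x(\zeta-\epsilon)+x(\zeta)+x(\zeta+\epsilon)\big). \tag{4}
$$
We shall need the identities
$$
T-x(\zeta)=\frac{T(1-Z)(1-Z^2)\,\xi}{(1-Z\xi)(1-Z^2\xi)},\qquad
x'(\zeta)=\frac{T(1-Z)(1-Z^2)\,\xi\,(1-Z^3\xi^2)}{(1-Z\xi)^2(1-Z^2\xi)^2}. \tag{5}
$$
As a function of $\xi$, $x$ has degree 2 and is invariant under $\xi\mapsto 1/(Z^3\xi)$. It is therefore injective for $|\xi|<1/Z$.

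Define $\sigma$ by $\sigma(x(\zeta))=x(\zeta+\epsilon)$, and $\Phi$ by $\Phi'=t\sigma$ and $\Phi(0)=0$. Let
$$
W(x,u)=\log u-u+\tfrac t2u^2+txu+\Phi(u)-\Phi(x).
$$
By (4), $\partial_uW$ vanishes at $u=\sigma(x)$. Differentiating in $x$ shows that at this point $\partial_u^2W=-t/\sigma'(x)$, and that $W$ takes a value independent of $x$. Up to a scalar, the Laplace expansion of $\int e^{W(x,u)/\hbar}f(u)\,du$ is thus
$$
\mathcal B_\hbar f(x)=\sqrt{\sigma'(x)}\;\mathbb E\Big[f(u+\sqrt\hbar\,\gamma)\exp\Big(\sum_{r\ge3}\hbar^{r/2-1}\,\partial_u^rW(x,u)\,\frac{\gamma^r}{r!}\Big)\Big],\qquad u=\sigma(x). \tag{6}
$$
Here $\gamma$ is a centred Gaussian variable of variance $\sigma'(x)/t$, and the right-hand side is expanded in powers of $\hbar$. Under the identification (3),
$$
\mathcal B_\hbar=\Big(1+\sum_{m\ge1}\hbar^m\mathcal D_m\Big)e^{\epsilon\partial},
$$
where $e^{\epsilon\partial}$ is the shift $\zeta\mapsto\zeta+\epsilon$. Each $\mathcal D_m$ is a differential operator of order at most $2m$, with coefficients in $\mathbb Q(Z,\xi)$. It preserves regularity for $|\xi|<1/Z$.

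**Theorem 1 (Quadrangulations with distant points).** *Let $0<t<1/12$. There is a unique series*
$$
K(\zeta,\tilde\zeta)=\frac{1+\sum_{m\ge1}\hbar^mK_m(\xi,\tilde\xi)}{2\sinh\big((\zeta-\tilde\zeta)/2\big)} \tag{7}
$$
*that is fixed by $\mathcal B_\hbar\otimes\mathcal B_{-\hbar}$, and in which each $K_m$ is holomorphic for $|\xi|,|\tilde\xi|<1/Z$ and vanishes for $\xi=\tilde\xi$. For the descent defined by $x$, $K$ and $\mathcal B_s^\pm=(\mathcal B_{\pm\hbar})^s$, the coefficients of $H$ are regular for $|\xi|<1/Z$, and*
$$
\sum_{g\ge0}\hbar^{2g-2+k}\,Q_g(\mathcal T)=\left(\frac{(1-Z^2)(1+4Z+Z^2)}{Z(1+Z+Z^2)}\right)^{k}\langle\mathcal T\rangle .
$$

**Theorem 2 (Algebraicity).** *The $K_m$ are rational functions of $Z,\xi,\tilde\xi$. For each genus and each shape of $\mathcal T$, the series $Q_g(\mathcal T)$ is a polynomial in the lengths $s_e$, whose coefficients are rational functions of $Z$ and the $Z^{s_e}$. In particular, it is algebraic.*

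**Remark.** The invariance of $K$ amounts to the equations
$$
K_m(\xi,\tilde\xi)-K_m(Z\xi,Z\tilde\xi)=R_m(\xi,\tilde\xi), \tag{8}
$$
where $R_m$ is obtained by differentiating the earlier terms of (7). This proves uniqueness.

### 2.2. From distances to labels

A map is *labelled* if its vertices carry integers $\ell(v)$ that differ by at most 1 along each edge. We use Miermont's bijection [20, Theorem 4] in the following form. It relates:

* bipartite quadrangulations of genus $g$ with $n$ faces, with marked vertices $v_i$ such that $d(v_i,v_j)-|h_i-h_j|$ is positive and even for $i\ne j$;
* labelled maps of genus $g$ with $n$ edges and $k$ numbered faces, in which the smallest label of face $i$ is $1-h_i$.

The vertices of the labelled map are those of the quadrangulation, except the $v_i$, and $\ell(v)=\min_i(d(v,v_i)-h_i)$. To recover the quadrangulation, one places $v_i$ in face $i$. One then joins each corner of this face to the next corner with a smaller label, or to $v_i$ if there is none.

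Hence $d(v,v_i)=\ell(v)+h_i$ whenever $v$ is incident to face $i$. Moreover, the edges leaving $v_i$ correspond to the corners of face $i$ labelled $1-h_i$. Since $D_{ij}\ge|h_i-h_j|$, the bijection applies to all the maps counted by $Q_g(\mathcal T)$.

**Lemma 3.** *Condition (1) holds if and only if, for all $i\neq j$, every vertex incident to both faces $i$ and $j$ has a label larger than $-h_{ij}$.*

**Proof.** If $v$ is incident to both faces, then $d(v_i,v_j)\le2\ell(v)+h_i+h_j$. Thus (1) implies $\ell(v)>-h_{ij}$.

Conversely, assume the condition on labels, and take a geodesic from $v_i$ to $v_j$. Let $J$ be the set of leaves below the child of the last common ancestor of $i$ and $j$ that leads to $i$. Each edge of the geodesic lies in a face of the labelled map, the first in face $i$ and the last in face $j$. So two consecutive edges lie in faces $a\in J$ and $b\notin J$. Their common vertex $v$ satisfies $\ell(v)>-h_{ab}\ge-h_{ij}$. Therefore
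$$
d(v_i,v_j)=d(v_i,v)+d(v,v_j)\ge 2\ell(v)+h_i+h_j>D_{ij}.\qquad\square
$$

### 2.3. Adding one level of labels

We now consider labelled maps that may be disconnected and may carry *legs*, that is, dangling half-edges. Each face has a colour in $\{1,\dots,k\}$. Such a map is *admissible* if the following conditions hold.

* A face of colour $i$ has all its labels at least $1-h_i$. It contains at least one leg, and its legs are attached to vertices labelled $1-h_i$.
* A vertex incident to faces of colours $i\ne j$ has a label larger than $-h_{ij}$.

Give such a map the weight $t^{\#\text{edges}+\#\text{legs}}\,\hbar^{\#\text{edges}-\#\text{vertices}}$, times $p_m^{(i)}$ for each face of colour $i$ with $m$ legs, divided by the number of automorphisms. Let $F_{\mathcal T}$ be the sum of the weights. The definition still makes sense if leaf edges have length zero. It also makes sense for the tree reduced to one leaf, with $h_1=0$, whose series we denote by $F_\circ$.

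A connected map of genus $g$ with $r$ faces carries the factor $\hbar^{2g-2+r}$. By Lemma 3,
$$
\big[p_1^{(1)}\cdots p_1^{(k)}\big]\log F_{\mathcal T}=t^k\sum_{g\ge0}\hbar^{2g-2+k}Q_g(\mathcal T). \tag{9}
$$

Regard the $p_m$ as power sums. Define a linear operator $\mathsf J$ on Schur functions, and a substitution $\mathsf S$, by
$$
\mathsf Js_\lambda=\prod_{\square\in\lambda}\big(1+\hbar\,c(\square)\big)\,s_\lambda,\qquad
\mathsf Sp_m=\sum_{r\ge1}\binom{m+r-1}{r}t^rp_r,
$$
where $c(\square)$ is the content of a box. Let
$$
\mathsf AF=\exp\Big(\frac1\hbar\sum_{m\ge1}\frac{t^mp_m}m\Big)\;\mathsf S\,\mathsf J\big(e^{tp_2/(2\hbar)}F\big).
$$

**Lemma 4.**

(a) *Lengthening the edge of leaf $i$ by 1 applies $\mathsf A$ to the variables $p^{(i)}$.*

(b) *Giving leaf $i$ children $i_1,\dots,i_r$ at distance 0 replaces $p_m^{(i)}$ by $\sum_a p_m^{(i_a)}$.*

(c) *We have $F_\circ=\lim_{L\to\infty}\mathsf A^L1$, and so $\mathsf AF_\circ=F_\circ$.*

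**Proof.** Part (b) is clear, since it creates no new constraint.

For (a), let the depth of leaf $i$ go from $h$ to $h+1$. In an admissible map for the longer tree, call *new* the vertices of label $-h$ that are incident to colour $i$. Since $h_{ij}\le h$, they are incident to no other colour. Delete them, together with their legs and the edges joining two of them. The other edges incident to them become legs. The result is admissible for the shorter tree. The original map is rebuilt in four steps.

1. Add isolated edges, each regarded as two legs lying in one face. They will join two new vertices. This multiplies the series by $e^{tp_2/(2\hbar)}$.
2. Choose a permutation $\pi$ of the $r$ legs of colour $i$, and turn each cycle of $\pi$ into a new vertex. This has weight $\hbar^{r-\mathrm{cyc}(\pi)}$. If the permutation $\varphi$ describes the order of the legs around the faces, then $\varphi\pi$ describes the order of the new corners around the new faces. The central element $\sum_\pi\hbar^{r-\mathrm{cyc}(\pi)}\pi$ acts on the irreducible representation $\lambda$ by the scalar $\prod(1+\hbar c(\square))$ [16]. So this step is $\mathsf J$, with $p_m$ now marking faces with $m$ new corners.
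3. Insert new legs in the new corners, at least one in each face. This is $\mathsf S$.
4. Add new vertices that carry only legs. This is the exponential factor.

The same decomposition shows that $\mathsf A^L1$ counts the maps of $F_\circ$ whose labels are at most $L$. This gives (c). $\square$

### 2.4. Cauchy determinants

For a set $I$ of leaves, let $F(x_I|y_I)$ denote the specialization $p_m=\sum_{i\in I}(x_i^m-y_i^m)$. Cauchy's formula reads
$$
C_I:=\det\Big(\frac1{x_i-y_j}\Big)_{i,j\in I}=\prod_{i\in I}\frac1{x_i-y_i}\prod_{i<j}\chi_{ij}^{-1}. \tag{10}
$$
Let $d_\hbar(p)=\prod_{c=1}^p(1+\hbar c)$. This is a series in $\hbar$ whose coefficients are polynomials in $p$. Define
$$
\kappa_\hbar f(x)=(1-tx)^{-1/\hbar-1}\Big[d_\hbar(z\partial_z)\big(e^{tz^2/(2\hbar)}f(z)\big)\Big]_{z=1/(1-tx)} .
$$
When we apply several such operators in different variables, all the differentiations are performed before the substitutions.

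**Lemma 5.** *The function $C_I\cdot(\mathsf AF)(x_I|y_I)$ is obtained from $C_I\cdot F(x_I|y_I)$ by applying $t\,\kappa_\hbar\otimes\kappa_{-\hbar}$ to each pair $(x_i,y_i)$. Moreover,*
$$
C_I\cdot F_\circ(x_I|y_I)=\det\Big(\frac{F_\circ(x_i|y_j)}{x_i-y_j}\Big)_{i,j\in I}. \tag{11}
$$

**Proof.** Let $w$ be an auxiliary alphabet and $e(x)=\prod_a(1-xw_a)$. The Cauchy identity and the generating function of hook Schur functions [18, Section I.3] give
$$
C_I\sum_\lambda s_\lambda(x_I|y_I)s_\lambda(w)=\det\Big(\frac{e(y_j)/e(x_i)}{x_i-y_j}\Big)
=\det\Big(\frac1{x_i-y_j}+\sum_{p,q\ge0}x_i^p(-y_j)^qs_{(p|q)}(w)\Big).
$$
Expand the last determinant, and use the Cauchy–Binet formula and Giambelli's formula. If $\lambda$ has Frobenius coordinates $(p_1,\dots,p_d|q_1,\dots,q_d)$, we find that $C_I\,s_\lambda(x_I|y_I)$ is a signed sum of products. Each product consists of the $d$ factors $x_i^{p_a}$, the $d$ factors $y_j^{q_a}$, and $|I|-d$ factors $1/(x_i-y_j)$, and uses each variable once.

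Now $d_\hbar(x\partial_x)\,d_{-\hbar}(y\partial_y)$ fixes $1/(x-y)$. Indeed, this function is homogeneous of degree $-1$, and $d_\hbar(-1-q)\,d_{-\hbar}(q)=1$. The content product of $\lambda$ is $\prod_ad_\hbar(p_a)d_{-\hbar}(q_a)$. So, after multiplication by $C_I$, the operator $\mathsf J$ becomes $\prod_id_\hbar(x_i\partial_{x_i})\,d_{-\hbar}(y_i\partial_{y_i})$.

The substitution $\mathsf S$ replaces each variable $x$ by $1/(1-tx)$. This multiplies $C_I$ by $\prod_i t^{-1}(1-tx_i)(1-ty_i)$. The two exponentials in $\mathsf A$ factor over the variables. The first statement follows.

The determinantal identity (11) holds for the series $1$. By the first statement it is preserved by $\mathsf A$, so it holds for $F_\circ$. $\square$

### 2.5. Proof of Theorem 1

Specialize $p_m^{(i)}=x_i^m-y_i^m$. The only term of $\log F_{\mathcal T}$ with a negative power of $\hbar$ comes from plane trees with legs, and it equals $\hbar^{-1}\sum_i(\Phi(x_i)-\Phi(y_i))$. To see this, let $T_j$ count plane trees with positive labels, rooted at a corner labelled $j$, with legs of weight $tx$ at the vertices labelled 1. Then $T_j=1+tT_j(T_{j-1}+T_j+T_{j+1})$ with $T_0=x$. By (4), $T_j=\sigma^j(x)$. Marking a leg thus gives $t\sigma(x)=\Phi'(x)$.

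We can therefore write
$$
F_{\mathcal T}=\prod_ie^{(\Phi(x_i)-\Phi(y_i))/\hbar}\;\hat F_{\mathcal T},
$$
where $\hat F_{\mathcal T}$ is a power series in $\hbar$. The number of labelled maps with a given genus and a given number of faces grows at most exponentially. So each coefficient of $\hat F_{\mathcal T}$ converges for $|x_i|,|y_i|\le3$ when $t$ is small. We first work with such values of $t$. The disc $|x|\le3$ then contains the image of $|\xi|<3/2$.

Testing on monomials shows that $d_\hbar(z\partial_z)f(z)$ is the Laplace expansion of
$$
\frac{\hbar^{-1/\hbar-1}}{\Gamma(1+1/\hbar)}\int w^{1/\hbar}e^{-w/\hbar}f(wz)\,dw
$$
at $w=1$. Setting $u=wz$, we see that $e^{-\Phi/\hbar}\kappa_\hbar e^{\Phi/\hbar}f(x)$ is the Laplace expansion of
$$
\frac{\hbar^{-1/\hbar-1}}{\Gamma(1+1/\hbar)}\int e^{W(x,u)/\hbar}f(u)\,du .
$$
Laplace's method is uniform for small complex $t$. Hence expanding at the saddle point $u=\sigma(x)$ agrees with expanding each coefficient in $t$ at $u=1$. By Stirling's formula,
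$$
e^{-\Phi/\hbar}\kappa_\hbar e^{\Phi/\hbar}=t^{-1/2}e^{\mu(\hbar)}\,\mathcal B_\hbar ,
$$
where $\mu$ is an odd Laurent series in $\hbar$. Apart from the final substitution, this is a formal identity between series of differential operators. We may therefore replace $\hbar$ by $-\hbar$, and apply it to meromorphic functions. The conjugate of $t\,\kappa_\hbar\otimes\kappa_{-\hbar}$ is thus $\mathcal B_\hbar\otimes\mathcal B_{-\hbar}$.

Let $K$ be the function identified by (3) with $\hat F_\circ(x|y)/(x-y)$. By Lemmas 4 and 5, it is fixed by $\mathcal B_\hbar\otimes\mathcal B_{-\hbar}$. The product $2\sinh((\zeta-\tilde\zeta)/2)K$ has holomorphic coefficients and equals 1 on the diagonal. Its constant term in $\hbar$ is invariant under $(\xi,\tilde\xi)\mapsto(Z\xi,Z\tilde\xi)$, and so equals 1. Thus $K$ has the form (7).

Now grow the tree from its root, keeping only the colours of a set $A$. At each stage, the set $A$ is split into blocks $I$, one for each current leaf. Follow the product $\hat F\cdot\prod_I C_I$.

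* At the start it is $\det(K(\zeta_i,\tilde\zeta_j))$, by (11).
* When a block splits, $\hat F$ does not change, by Lemma 4(b). By (10), the product is multiplied by the $\chi_{ij}$ of the pairs that are separated.
* Along a unit edge, $\mathcal B_{\pm\hbar}$ is applied to the variables of the block, by Lemmas 4(a) and 5.

This is the descent. Hence $G$ is identified by (3) with $\hat F^c/\prod_i(x_i-y_i)$, where $\hat F^c$ is the cumulant (2) of the series $\hat F$ restricted to subsets of colours.

This cumulant vanishes when $x_i=y_i$, so $G$ is regular. The same argument applies to $H$, with leaf edges of length zero. At the origin, $p_m^{(i)}/(x_i-y_i)$ equals 1 if $m=1$, and 0 otherwise. Therefore $\langle\mathcal T\rangle$ is $x'(0)^k$ times the coefficient (9). Since $x'(0)=(1+4Z+Z^2)/(1-Z^2)$, this is the announced formula.

It remains to pass from small $t$ to $0<t<1/12$. We argue by induction on $m$. The function $R_m$ of (8) is analytic in $(Z,\xi,\tilde\xi)$ for $|\xi|,|\tilde\xi|<1/Z$, except possibly for a pole of finite order on the diagonal. For small $t$ it has no such pole, and it vanishes on the diagonal. By analytic continuation, this holds for all $Z\in(0,1)$. Hence
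$$
K_m=\sum_{j\ge0}R_m(Z^j\xi,Z^j\tilde\xi) \tag{12}
$$
converges and has the required properties. The cancellation of the poles of $H$ persists for the same reason. Finally, both sides of the formula are analytic on $(0,1/12)$. $\square$

## 3. The form of the generating functions

The sum (12) has no obvious reason to be rational. The reason is that $\mathcal B_\hbar$ commutes with a differential operator of order two. We write $\theta=\xi\partial_\xi=-\partial$.

### 3.1. A normal form

**Lemma 6.** *Let $x$ be a rational function of $\xi$ of degree 2, over a subfield of $\mathbb R$ or over $\mathbb Q(Z)$. Assume that $x$ is finite at $0$ and invariant under an involution $\iota:\xi\mapsto c/\xi$. Let $v=dx/d\zeta$, and let $a\neq0$ be a polynomial in $x$ of degree at most 1. Consider*
$$
M=v\partial_x+\tfrac12v_x+\eta\,\partial_x\,a\,\partial_x
$$
*as an operator on functions of $\zeta$, through (3). There exist series*
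$$
E(\nu)=\nu+\sum_{m\ge1}\eta^mE_m(\nu),\qquad U=1+\sum_{m\ge1}\eta^mU_m(\xi,\theta)
$$
*such that $MU=-UE(\theta)$. The $E_m$ are polynomials. The $U_m$ are differential operators with rational coefficients, whose poles lie at $0$, at $\infty$, or at fixed points of $\iota$ where $x$ is finite.*

**Proof.** We look for an eigenfunction $\exp\int P\,dx$ with eigenvalue $-E(\nu)$, where $P=\sum_m\eta^mP_m$. The equation is
$$
vP+\tfrac12v_x+\eta\big((aP)_x+aP^2\big)=-E .
$$
It gives $P_0=-(\nu+v_x/2)/v$, which corresponds to the function $\xi^\nu$ under (3). For $m\ge1$, it gives
$$
P_m\,dx=\Big(E_m+(aP_{m-1})_x+a\sum_{i+j=m-1}P_iP_j\Big)\frac{d\xi}\xi .
$$
Choose $E_m$ so that this form has no residue at $\xi=0$. Then $P_m$ is rational in $\xi$ and polynomial in $\nu$. At a pole of $x$ we have $P_m=O(1/x)$ by induction, so the bracket is bounded. The poles of $P_m\,dx$ therefore lie at the points listed in the lemma.

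To see that all residues vanish, we use the classical splitting of WKB solutions into even and odd parts [17]. The series $Y=P+v/(2\eta a)$ satisfies
$$
\eta\big((aY)_x+aY^2\big)=\frac{v^2}{4\eta a}-E .
$$
The right-hand side is invariant under $\iota$, because $v$ is odd under $\iota$. Write $Y=Y_++Y_-$, with $Y_+$ even and $Y_-$ odd. The odd part of the equation reads
$$
Y_+\,dx=-\tfrac12\,d\log(aY_-),\qquad\text{where } aY_-=\frac v{2\eta}\,(1+O(\eta)).
$$
So for $m\ge1$, the even part of $P_m\,dx$ is the differential of a rational function. Its odd part has no residue at a fixed point of $\iota$, and has opposite residues at $0$ and $\infty$. Hence $P_m\,dx$ has a rational primitive.

Let $U(\xi,\nu)=\exp\sum_{m\ge1}\eta^m\int P_m\,dx$, and replace $\nu$ by $\theta$, written on the right. The identity $MU=-UE(\theta)$ holds on every $\xi^\nu$. It is therefore an identity of differential operators. $\square$

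### 3.2. Proof of Theorem 2

**A commuting operator.** Let
$$
\mathcal H=\hbar^2x\,\partial_x^2+\hbar(1+\hbar-x+tx^2)\,\partial_x+t(1+\hbar)x .
$$
This operator is symmetric for the weight $x^{1/\hbar}e^{(tx^2/2-x)/\hbar}$. It satisfies
$$
\mathcal He^{txu/\hbar}=t\big(\hbar(x+u)-I(x,u)\big)e^{txu/\hbar},\qquad I(x,u)=xu\big(1-t(x+u)\big)-x-u .
$$
The right-hand side is symmetric in $x$ and $u$. Integrating by parts in $\int e^{W/\hbar}f\,du$, we find that $e^{-\Phi/\hbar}\mathcal He^{\Phi/\hbar}$ commutes with $\mathcal B_\hbar$.

The function $I$ is the invariant of the recurrence (4) (see [7] and [5, Section 6.1]), so $I(x,\sigma(x))$ is constant. Furthermore, (4) and (5) give
$$
1-x+tx^2+2tx\sigma(x)=t\,x\,\big(x(\zeta+\epsilon)-x(\zeta-\epsilon)\big)=x'(\zeta)/x'(0).
$$
Expanding the conjugation, we obtain
$$
e^{-\Phi/\hbar}\mathcal He^{\Phi/\hbar}=\text{constant}+\hbar M/x'(0),
$$
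where $M$ is the operator of Lemma 6 with $\eta=\hbar$ and $a=x'(0)\,x$.

Thus $U^{-1}\mathcal B_\hbar U$ commutes with $E(\theta)$. It also commutes with $\theta$, since $\theta$ is a formal function of $E(\theta)$. So it is the shift $Z^\theta$ times a series of differential operators with constant coefficients. Writing $U_\pm$ for $U$ at $\eta=\pm\hbar$, we get
$$
\mathcal B^\pm_s=U_\pm\,e^{s\,\ell_\pm(\theta)}\,Z^{s\theta}\,U_\pm^{-1}, \tag{13}
$$
where $\ell_\pm=O(\hbar)$ has polynomial coefficients.

**The kernel is rational.** Let $\phi=(U_+^{-1}\otimes U_-^{-1})K=\sum_m\hbar^m\phi_m$. Near the origin, $\phi_m/\sqrt{\xi\tilde\xi}$ is a holomorphic function divided by powers of $\xi$, $\tilde\xi$ and $\xi-\tilde\xi$. So $\phi_m$ is a sum of homogeneous components, each of them $\sqrt{\xi\tilde\xi}$ times a rational function.

We claim that $\phi_m$ is homogeneous of degree 0. Assume this for smaller indices. By (13) and the invariance of $K$, the difference $\phi_m(\xi,\tilde\xi)-\phi_m(Z\xi,Z\tilde\xi)$ is homogeneous of degree 0. In this difference, the component of degree $d$ of $\phi_m$ is multiplied by $1-Z^d$. So this component vanishes for $d\ne0$, which proves the claim.

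It follows that $K_m$ is rational in $\xi,\tilde\xi$. It can be computed from finitely many of its Taylor coefficients, and these lie in $\mathbb Q(Z)$ by (8).

**The descent.** By (13), each coefficient of $H$ is $\prod_i\sqrt{\xi_i\tilde\xi_i}$ times a polynomial in the $s_e$, with coefficients rational in $Z$, the $Z^{s_e}$ and the variables. Apart from monomials and polynomials in $Z$ alone, the factors of the denominators are of the form
$$
1-Z^3qq'\alpha\alpha'\qquad\text{or}\qquad q\alpha-q'\alpha' .
$$
Here $\alpha,\alpha'$ are among the $\xi_i,\tilde\xi_i$, and $q,q'$ are monomials in the $Z^{s_e}$.

The function $H$ is regular for all positive integer lengths, and the functions $s\mapsto s^aZ^{bs}$ are linearly independent on the positive integers. So the factors of the second kind cancel identically. Those of the first kind do not vanish when the variables lie in $(0,1]$. We may therefore apply (13) on the leaf edges and set all variables $\xi_i,\tilde\xi_i$ to 1. The result has the announced form. $\square$

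## 4. A limit law, and the Brownian surfaces

The number of rooted bipartite quadrangulations of genus $g$ with $n$ faces satisfies
$$
m_g(n)\sim t_g\,n^{5(g-1)/2}\,12^n
$$
for a constant $t_g>0$ [2]. Take a uniform one, multiply its distances by $(9/(8n))^{1/4}$, and put the uniform measure on its vertices. This space converges in law, for the Gromov–Hausdorff–Prokhorov topology, to the *Brownian surface of genus* $g$ [3, Theorem 1.1]. Let $d_{ij}$ be the distances between $k$ independent uniform points of this surface. They are almost surely positive [9, Section 2.3].

We begin with two consequences of the main theorem.

**Proposition 7 (The three-point function).** *Let $g\ge0$, and let $D_{12},D_{13},D_{23}$ satisfy the strict triangle inequalities. The probability that $d_{ij}>D_{ij}$ for the three pairs is given by (17) below, where $\mathcal T$ is the star with*
$$
s_1=(D_{12}+D_{13}-D_{23})/2
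$$
*and similarly for $s_2$ and $s_3$. These probabilities determine the law of $(d_{12},d_{13},d_{23})$.*

Next, let $u_{ij}$ be the length of the longest edge between $i$ and $j$ in a minimal spanning tree of the $k$ points. Equivalently, $u_{ij}$ is the minimum, over all chains of marked points from $i$ to $j$, of the longest step. The ultrametric $u$ determines the $k-1$ edge lengths of the minimal spanning tree.

**Proposition 8 (The minimal spanning tree).** *Let $g\ge0$ and $k\ge3$. If all leaves of $\mathcal T$ have the same depth, the probability that $u_{ij}>D_{ij}$ for all $i<j$ is given by (17). These probabilities determine the law of $u$.*

We now define the continuous descent. Let
$$
x(\zeta)=\frac1{\sinh^2(\zeta/2)},\qquad
b(\zeta)=\frac{\sinh^6(\zeta/2)}{\cosh^2(\zeta/2)},\qquad
\mathcal D=\partial\,b\,\partial+\frac{b''}4-\frac{b'^2}{16\,b}.
$$
Under (3), $\mathcal D$ is simply $d^2/dx^2$. Its coefficients are analytic at $\zeta=0$. Let $\mathcal D^{[r]}$ be this operator with its coefficients evaluated at $\zeta+r$, and set
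$$
\mathcal B_s^\pm=e^{s(\partial\pm\eta\mathcal D)}
=\sum_{m\ge0}(\pm\eta)^m\int_{0<r_1<\dots<r_m<s}\mathcal D^{[r_1]}\cdots\mathcal D^{[r_m]}\,dr\;\;e^{s\partial}. \tag{14}
$$
Let $K$ be the series of the form (7), with $\eta$ in place of $\hbar$, that satisfies
$$
\big(\partial_\zeta+\partial_{\tilde\zeta}+\eta(\mathcal D_\zeta-\mathcal D_{\tilde\zeta})\big)K=0, \tag{15}
$$
and whose coefficients $K_m$ are holomorphic for $|\xi|,|\tilde\xi|<1$ and vanish on the diagonal. It is unique, and its existence is proved below. Finally, let
$$
P_g(\mathcal T)=[\eta^{2g-2+k}]\,\langle\mathcal T\rangle .
$$

**Theorem 9 (Distances on Brownian surfaces).** *Let $k\ge2$ and $g\ge0$, with $(g,k)\ne(0,2)$. Set*
$$
a=k+\tfrac52(g-1),\qquad c_{g,k}=\frac{2^{k+1}}{6^{3g-3+k}\,t_g}.
$$
*The function $P_g(\mathcal T)$ is a polynomial in the $s_e$ and $e^{\pm s_e}$ with rational coefficients, divided by a product of factors $1\pm q$, each $q$ being a non-constant monomial in the $e^{-s_e}$. It satisfies*
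$$
\int_0^\infty V^{a-1}e^{-V}\,\mathbb P\big((32V)^{1/4}d_{ij}>D_{ij}\text{ for all }i<j\big)\,dV=c_{g,k}\,P_g(\mathcal T). \tag{16}
$$
*If $\mu\mathcal T$ denotes the tree with all lengths multiplied by $\mu$, then*
$$
\mathbb P\big(d_{ij}>D_{ij}\text{ for all }i<j\big)=\frac{c_{g,k}}{2i\pi}\int_{1-i\infty}^{1+i\infty}e^\lambda\,\lambda^{-a}\,P_g\big((32\lambda)^{1/4}\mathcal T\big)\,d\lambda . \tag{17}
$$

**Comments.**

**1.** The proof is effective. It computes $P_g$ by finitely many operations on rational functions.

**2.** As an illustration, take $g=0$ and a star with three leaves. With $\tau=\tanh(\zeta/2)$ and $\tilde\tau=\tanh(\tilde\zeta/2)$, equation (15) gives
$$
K_1=\tfrac16(\tau-\tilde\tau)^3+\tfrac1{24}(\tau^3-\tilde\tau^3)+\tfrac18(\tau-\tilde\tau).
$$
Two kinds of terms contribute at order $\eta$. In the first, $K_1$ occurs in a 3-cycle of the determinant. In the second, $\mathcal D$ acts on a leaf edge. They give, respectively, the two parts of
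$$
P_0=\frac18\prod_{i=1}^3\frac1{\cosh^2(s_i/2)}+\frac18\sum_{\rm cyclic}\frac{\partial}{\partial s_1}\,\frac{\beta(s_1)}{\sinh^2\frac{s_1+s_2}2\,\sinh^2\frac{s_1+s_3}2},
$$
where
$$
\beta(s)=\int_0^sb=\tfrac{15}8s-\sinh s+\tfrac1{16}\sinh2s-2\tanh\tfrac s2 .
$$
This is the law of [8], written as a tail function. When the tree is scaled down to a point, $P_0$ tends to $1/8$, as required by (16) and $t_0=2/\sqrt\pi$.

### 4.1. Convergence of the operators

We return to the objects of Section 2, and let $\epsilon\to0$ with $\hbar=\eta\epsilon^5/6$. Then
$$
1-12t\sim\frac{\epsilon^4}{36},\qquad \frac{T-x(\zeta)}{\epsilon^2}\to\frac1{\sinh^2(\zeta/2)} . \tag{18}
$$
Write $\hbar^m\mathcal D_m=(\eta\epsilon)^m\sum_ra_{m,r}(\zeta)\,\partial^r$.

**Lemma 10.**

(i) *On compact subsets of $\Re\zeta>0$, the $a_{m,r}$ are uniformly bounded, and $\sum_ra_{1,r}\partial^r$ converges to $\mathcal D$.*

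(ii) *On a bounded interval of $\zeta\ge0$, we have $|\partial^la_{m,r}(\zeta)|\le C(\zeta+\epsilon)^{r-l}$, with $C$ independent of $\epsilon$.*

**Proof.** Fix a point $\zeta_*$ of either kind, and set $\rho=|\zeta_*|+\epsilon$ and $\delta=(\epsilon/\rho)^2$. Use the coordinate $w=(\zeta-\zeta_*)/\rho$, on a disc of small fixed radius.

By (5), $|dx/dw|$ is of exact order $\delta$ at $\zeta$, at $\zeta+\epsilon$ and at $\zeta+2\epsilon$. So $\sigma'$ is bounded at $x$ and at $u=\sigma(x)$, and each derivative $\partial_u$ costs a factor $O(\delta^{-1})$. Also, $|u|$ is bounded below. By Cauchy's estimates, for $r\ge3$,
$$
\partial_u^rW=(-1)^{r-1}(r-1)!\,u^{-r}+t\,\sigma^{(r-1)}(u)=O(\delta^{2-r}).
$$
In (6), each factor $\sqrt\hbar$ thus comes with at most one factor $\delta^{-1}$. Hence $\hbar^m\mathcal D_m$ is $(\hbar/\delta^2)^m$ times an operator in $\partial_w=\rho\,\partial$ with bounded holomorphic coefficients. Since $\hbar/\delta^2=\eta\epsilon\rho^4/6$, both bounds follow.

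In case (i), we have moreover $\sigma'=1+O(\epsilon)$. So $\partial_u^rW=O(\epsilon\,\delta^{2-r})$, and the exponential in (6) does not contribute to the limit. What remains at order $\hbar$ is $\hbar\,\sigma'\,\partial_u^2/(2t)$. By (18), this is $\eta\epsilon(\mathcal D+o(1))$. $\square$

**Lemma 11.** *Let $j\epsilon\to s>0$. At each order in $\eta$, the coefficients of the differential operator $(\mathcal B_{\pm\hbar})^je^{-j\epsilon\partial}$ converge to those of $\mathcal B_s^\pm e^{-s\partial}$, given by (14). The convergence is locally uniform in $\Re\zeta>0$, and also holds at $\zeta=0$.*

**Proof.** The coefficient of $(\pm\eta)^m$ is $\epsilon^m$ times a sum of products of $l$ operators $\sum_ra_{m_i,r}(\zeta+j_i\epsilon)\partial^r$. The sum runs over $m_1+\dots+m_l=m$ and $0\le j_1<\dots<j_l<j$.

These products have bounded coefficients. For $\Re\zeta>0$, this follows from Lemma 10(i). At $\zeta=0$, put $\rho_i=(j_i+1)\epsilon$. By Lemma 10(ii), the coefficient of $\partial^r$ in the $i$-th operator is $O(\rho_i^r)$. Each of these $r$ derivatives, when it falls on a coefficient further to the right, costs at most $O(\rho_i^{-1})$, because the $\rho_i$ increase. This gives the bound.

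The terms with $l<m$ therefore tend to 0. The terms with $l=m$ form a Riemann sum for the integral in (14), and they converge by dominated convergence. $\square$

### 4.2. Proof of Theorem 9

We shall use twice the following consequence of Cauchy's formula. If holomorphic functions on a polydisc converge locally uniformly outside a hypersurface, then they converge locally uniformly everywhere.

**The kernel.** Rescale $K_m$ and $R_m$ by the factor $(\epsilon^5/6)^m$, and assume that $K_1,\dots,K_{m-1}$ converge on the unit bidisc. By Lemma 10, $R_m/\epsilon$ converges outside $\xi\tilde\xi(\xi-\tilde\xi)=0$, and hence everywhere. Since $R_m$ vanishes at the origin, the $j$-th term of (12) is $O(\epsilon Z^j)$ on compact sets. So (12) is a dominated Riemann sum, and $K_m$ converges. Dividing (8) by $\epsilon$ shows that the limit of $K$ satisfies (15).

**The descent.** Take trees $\mathcal T_\epsilon$ of the same shape as $\mathcal T$, with integer lengths, such that $\epsilon\mathcal T_\epsilon\to\mathcal T$. The cross-ratios converge, by (18). By Lemma 11, each coefficient of $H$ converges outside a hypersurface. As it is regular, it converges on the whole unit polydisc, and its limit is regular.

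We now apply Lemma 11 at $\zeta=0$ on the leaf edges. This involves only finitely many derivatives of $H$, near the interior point whose coordinates are $e^{-s_e}$ for the leaf edges $e$. So $\langle\mathcal T_\epsilon\rangle$ converges to the continuous descent, at each order in $\eta$. The prefactor in Theorem 1 is equivalent to $(4\epsilon)^k$. Therefore
$$
\epsilon^{4a}\,Q_g(\mathcal T_\epsilon)\longrightarrow4^k\,6^{2g-2+k}\,P_g(\mathcal T). \tag{19}
$$

**The form of $P_g$.** Apply Lemma 6 to $x=4\xi/(1-\xi)^2$, taking the polynomial $a$ of that lemma equal to 1. Then $M=\partial+\eta\mathcal D$, and the coefficients of $U$ have poles only at $0$, $\infty$ and $-1$. It follows that $\mathcal B_s^+=Ue^{-sE(\theta)}U^{-1}$, and similarly for $\mathcal B_s^-$. This is (13), with $e^{-1}$ in place of $Z$.

The last two steps of Section 3.2 now apply, with coefficients in $\mathbb Q$. The denominators that survive are monomials and factors $1+q\alpha$ or $1-qq'\alpha\alpha'$. After the leaf edges, whose lengths are positive, they take the announced form.

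**The Laplace transform.** Lengthen each of the edges of leaves $2,\dots,k$ of $\mathcal T_\epsilon$ by 0 or by 1. This gives $2^{k-1}$ trees, and (19) holds for each of them. A quadrangulation with $k$ distinguished edges satisfies the parity conditions of exactly one of these trees.

There are $m_g(n)(4n)^{k-1}$ such quadrangulations with $n$ faces. Let $\mathbb P_n$ be the uniform law on them, and let $D^\epsilon_{ij}$ be the distances in $\mathcal T_\epsilon$. The sum of the $2^{k-1}$ series $Q_g$ lies between the two values, for $c=0$ and $c=2$, of
$$
\sum_nm_g(n)(4n)^{k-1}\,t^n\;\mathbb P_n\big(d(v_i,v_j)>D^\epsilon_{ij}+c\text{ for all }i<j\big). \tag{20}
$$

A uniform edge can be coupled with a uniform vertex at bounded distance from it, except with probability $O(1/n)$ [9, Section 2.3]. So under $\mathbb P_n$, the array $(9/(8n))^{1/4}d(v_i,v_j)$ converges in law to $(d_{ij})$. Put $V=n\epsilon^4/36$. For all but countably many values of $V$, the probability in (20) tends to the one in (16).

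Since $a>0$, dominated convergence applies. Thus $\epsilon^{4a}$ times (20) tends to $t_g\,4^{k-1}\,36^a$ times the left-hand side of (16). Comparing with $2^{k-1}$ times (19) proves (16).

**Inversion.** Apply (16) to $(32\lambda)^{1/4}\mathcal T$. This shows that the function
$$
V\mapsto V^{a-1}\,\mathbb P\big(V^{1/4}d_{ij}>D_{ij}\text{ for all }i<j\big)
$$
has Laplace transform $c_{g,k}\lambda^{-a}P_g((32\lambda)^{1/4}\mathcal T)$. The identity extends to $\Re\lambda>0$ by analyticity.

Expanding the denominator of $P_g$ gives $P_g(\mu\mathcal T)=\sum_jr_j(\mu)e^{-c_j\mu}$ for $\Re\mu>0$. Here the $r_j$ are non-zero polynomials of bounded degree, and the $c_j$ form a discrete set bounded from below. By (16), this function tends to 0 as $\mu\to+\infty$, so all the $c_j$ are positive. The integral in (17) is therefore absolutely convergent. Fourier inversion applies for almost every $V$, and then for every $V$, since the probability is monotone in $V$. Taking $V=1$ gives (17). $\square$

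### 4.3. Proof of Propositions 7 and 8

The metrics on three points that satisfy the strict triangle inequalities are exactly the leaf metrics of stars. So (17) applies to them. This class is stable under taking entrywise maxima, and hence the events $\{d>D\}$ are stable under intersection. The events with rational $D$ separate any two distinct metrics with positive distances. They therefore generate the Borel $\sigma$-field, and their probabilities determine the law. This proves Proposition 7.

The leaf metrics of trees whose leaves have equal depth are exactly the ultrametrics with positive distances. Let $D$ be one of them. If $d_{ij}>D_{ij}$ for all pairs, then the longest step of any chain from $i$ to $j$ exceeds $D_{ij}$, and so $u_{ij}>D_{ij}$. The converse holds because $u\le d$. The events $\{u>D\}$ and $\{d>D\}$ thus coincide. Ultrametrics are stable under entrywise maxima, and we conclude as before. $\square$

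## 5. Final comments

For $k\ge4$, tree metrics depend on $2k-3$ parameters, whereas general metrics depend on $\binom k2$. Theorem 9 therefore does not give the full joint law of the distances between four points. That problem remains open, even on the sphere.

Section 3 gives one reason for the algebraicity observed in [5], and this reason works in every genus: the invariant $I$ of the tree recurrence is the symbol of a differential operator that commutes with the addition of a level of labels. We have no bijective explanation of this commutation.
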